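\documentclass{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\Zg}{\operatorname{Zg}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\title{Self--injective algebras and their Krull--Gabriel dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Prest conjectured that a finite dimensional algebra over an
algebraically closed field has Krull--Gabriel dimension if and only if
it is domestic. We prove the ``only if'' part for all self--injective
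algebras, in every characteristic. The proof uses no presentation,
covering or classification of the algebras. Its main step shows that a
one--parameter family with non--zero stable homomorphisms to a periodic
module is a limit of other one--parameter families.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Throughout, $F$ is an algebraically closed field and $A$ is a finite
dimensional $F$--algebra. By Drozd's theorem \cite{Dr}, $A$ is finite,
tame or wild. We call $A$ {\sf domestic} if there is one finite set of
$(A,F[x])$--bimodules $M$, free of finite rank over $F[x]$, such that
in each dimension all but finitely many indecomposable $A$--modules have
the form $M\otimes_{F[x]}F[x]/(x-\lambda)^j$. This includes the finite
case.

Let $\cC$ be the abelian category of finitely presented functors from
$A-mod$ to $F-mod$. Put $\cC_{-1}=0$, let $\cC_{\alpha+1}$ consist of
the functors that have finite length in $\cC/\cC_\alpha$, and take
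unions at limit ordinals. The {\sf Krull--Gabriel dimension} $\KG(A)$
is the least $\alpha$ with $\cC_\alpha=\cC$. It is {\sf undefined} if
there is no such $\alpha$.

\subsection{}
Ariki \cite{A} determined the representation type of the Hecke algebras
of classical type in order to decide when their indecomposable modules
can be classified. The Krull--Gabriel dimension addresses this question
for all indecomposable pure--injective modules: when it is defined,
they are exhausted by repeatedly removing isolated points from the
Ziegler spectrum. Here the dividing line is expected to run through the
tame algebras. Prest's conjecture \cite[Conjecture 9.1.15]{P} says that
$\KG(A)$ is defined if and only if $A$ is domestic. See \cite{Sl} for a
recent account.

The conjecture has been studied one class at a time. We mention
hereditary algebras \cite{Ge}, string algebras \cite{Sc}, \cite{LPP},
and cycle--finite algebras \cite{Sk}. For wild algebras $\KG(A)$ is
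undefined by Gregory and Prest \cite{GP}. The work closest to ours
concerns special self--injective algebras: Pastuszak \cite{Pa} treated
the standard ones of polynomial growth, and Erdmann,
Jaworska--Pastuszak and Pastuszak \cite{EJP} treated weighted surface
algebras. These results rest on a covering or on an explicit
presentation. Such information is not available for a general tame
self--injective algebra. Our main result needs none.

\begin{thm}
\label{main}
Let $A$ be self--injective. If $A$ is not domestic, then $\KG(A)$ is
undefined.
\end{thm}

The theorem applies in particular to Hecke algebras of finite Coxeter
groups, to Ariki--Koike algebras and to finite dimensional Hopf
algebras. On the way we obtain a homological test. We write $\tau$ for
the Auslander--Reiten translate and $\sHom$ for stable homomorphisms.

\begin{thm}
\label{test}
Let $A$ be tame and self--injective, and let $Y$ be a $\tau$--periodic
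module. Suppose that $\sHom_A(X,Y)\ne0$ for infinitely many pairwise
non--isomorphic indecomposable modules $X$ of one dimension. Then $A$
is not domestic and $\KG(A)$ is undefined.
\end{thm}

We do not prove the whole conjecture. The implication from domestic to
defined is not treated, and our argument does not cover algebras that
are not self--injective. The count in Lemma \ref{varies} needs the maps
through projective modules to be the same as the maps through injective
modules.

The proof works with Crawley-Boevey's generic modules \cite{C1}. It is
guided by the picture of one--parameter families as closed curves on a
surface, although no surface occurs. If a curve $G$ is crossed by a
curve $Y$, then winding $Y$ many times around $G$ gives new curves near
$G$. Conversely, a curve very near $G$ must cross $G$ or cross itself.
We prove algebraic versions of both statements. The idea of counting
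the middle terms of extensions over a self--injective algebra goes back
to Rickard \cite{Ri}; we do not use his results.

Section 2 collects the facts we need. The two statements above are
proved in sections 3 and 4, and section 5 combines them.

\section{Preliminaries}

\subsection{}
Modules are finite dimensional, except for points of the Ziegler
spectrum and bimodules over rings of functions on curves. We put
$D=\Hom_F(-,F)$ and $[X,Y]=\dim_F\Hom_A(X,Y)$. ``Almost all'' means all
but finitely many, and ``general'' means in a dense open subset.

A functor $\Phi\in\cC$ is the cokernel of a map between representable
functors, and this formula extends it to arbitrary $A$--modules. The
{\sf Ziegler spectrum} $\Zg$ is the set of indecomposable
pure--injective modules, with the sets
$(\Phi)=\{N\mid\Phi(N)\ne0\}$ as a basis of open sets. A module is
{\sf endofinite} if it has finite length over its endomorphism ring.
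This length is its {\sf endolength}. An indecomposable endofinite
module of infinite dimension is called {\sf generic}. For the following
facts see \cite{Z}, \cite{He}, \cite{C2} and \cite{P}.

\begin{prop}
\label{Ziegler}
\begin{itemize}
\item[(1)]
$\Zg$ is compact. Its closed subsets correspond bijectively, by
vanishing, to the Serre subcategories $\cS$ of $\cC$. A simple object
of $\cC/\cS$ is non--zero on exactly one point of the closed subset. If
$\cC/\cS$ is a length category, all its points are endofinite.
\item[(2)]
Finite dimensional indecomposable modules are isolated points.
\item[(3)]
A generic module $G$ is a closed point. If $\cS_G$ denotes the
category of functors vanishing on $G$, then $\cC/\cS_G$ is a length
category with one simple object.
\end{itemize}
\end{prop}

\begin{lem}
\label{closed sets}
If $\KG(A)$ is defined, then every non--empty closed subset of $\Zg$
has an isolated point, and also contains an endofinite point.
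\end{lem}
\begin{proof}
Let $\cS\ne\cC$ be a Serre subcategory and take $\alpha$ minimal with
$\cC_\alpha\not\subset\cS$. Then some simple object of
$\cC/\cC_{\alpha-1}$ is non--zero, hence simple, in $\cC/\cS$. This
gives an isolated point. The forgetful functor generates $\cC$ as a
Serre subcategory, so $\cS$ lies in a maximal proper Serre subcategory
$\cS'$. As $\cC/\cS'$ has a simple object, it is a length category by
maximality. This gives an endofinite point.
\end{proof}

\subsection{}
From here to the end of section 4, $A$ is tame and self--injective.

\begin{thm}[{\cite[sections 4 and 5]{C1}}]
\label{CB}
For each generic module $G$ there are a non--empty open subset $U_G$
of the affine line and an $(A,F[U_G])$--bimodule $M_G$, free over
$F[U_G]$ of rank the endolength of $G$, with the following properties.
Put $G_\lambda[j]=M_G/(x-\lambda)^jM_G$ for $\lambda\in U_G$.
\begin{itemize}
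\item[(1)]
$M_G\otimes F(x)\simeq G$, and $M_G\otimes-$ preserves
indecomposability, isomorphism classes and almost split sequences.
\item[(2)]
For each $d$ there are only finitely many generic modules of endolength
at most $d$, and almost all indecomposable modules of dimension $d$
have the form $G_\lambda[j]$.
\item[(3)]
$A$ is domestic if and only if it has finitely many generic modules,
and finite if and only if it has none.
\end{itemize}
\end{thm}

We may shrink $U_G$ at will. We write $G_\lambda=G_\lambda[1]$ and call
$\{G_\lambda[j]\}_{j\ge1}$ a {\sf tube of $G$}. By (1) we have almost
split sequences
\begin{equation}
\label{AR}
0\longrightarrow G_\lambda[j]\longrightarrow
G_\lambda[j+1]\oplus G_\lambda[j-1]\longrightarrow G_\lambda[j]
\longrightarrow0 .
\end{equation}

\begin{lem}
\label{specialize}
\begin{itemize}
\item[(1)]
Let $\Phi\in\cC$. For almost all $\lambda$ we have
$\dim_F\Phi(G_\lambda[j])=j\dim_{F(x)}\Phi(G)$ for every $j$.
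\item[(2)]
If $H\not\simeq G$ is generic, then almost all $H_\mu$ lie in no tube
of $G$.
\end{itemize}
\end{lem}
\begin{proof}
The space $\Phi(M_G\otimes V)$ is obtained by taking kernels and
cokernels of fixed matrices over $F[U_G]$ acting on powers of $V$. After
shrinking $U_G$ these kernels and cokernels split off, which gives (1).
If (2) fails, then (1) shows that the same functors vanish on $G$ and
on $H$. This contradicts Proposition \ref{Ziegler}(3).
\end{proof}

We write $\Rad(X,Z)$ for the space of radical homomorphisms.

\begin{lem}
\label{tubes}
Let $X$ be a module and $\mu\in U_G$.
\begin{itemize}
\item[(1)]
The multiplicity of $F[x]/(x-\mu)^j$ as a summand of $DX\otimes_AM_G$
equals the multiplicity of $G_\mu[j]$ as a summand of $X$.
\item[(2)]
$[X,G_\mu]$ exceeds the general value of $[X,G_\lambda]$ by the number
of indecomposable summands of $X$ in the tube of $G$ at $\mu$.
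\item[(3)]
Let $Z$ be $G_\mu$, or an indecomposable module in no tube of $G$. Then
the spaces $\Rad(G_\lambda,Z)$, for $\lambda\in U_G$, form a vector
bundle of maps depending regularly on $\lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Put $Q=DX\otimes_AM_G$, so that
$\Hom_A(G_\mu[j],X)=D(Q/(x-\mu)^jQ)$. Both multiplicities in (1) equal
\[
2[G_\mu[j],X]-[G_\mu[j+1],X]-[G_\mu[j-1],X],
\]
the first by the structure of $Q$ and the second by (\ref{AR}). Let
$M_G^*$ be the $F[U_G]$--dual of $M_G$. Using
$\Hom_A(X,M_G\otimes V)=\Hom_{F[U_G]}(M_G^*\otimes_AX,V)$, we get the
same statement for $M_G^*\otimes_AX$. This implies (2).

For (3), take $X=Z$. By (1), the torsion of $Q$ is $F[x]/(x-\mu)$ in
the first case and zero in the second. The functionals on
$Q/(x-\lambda)Q$ that kill the torsion form a vector bundle. They give
all of $\Hom_A(G_\lambda,Z)$ unless $Z=G_\lambda$. In that case they
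give a one--sided ideal of codimension one in $\End_A(Z)$, which is the
radical.
\end{proof}

\subsection{}
We write Yoneda products as compositions. Suppose that
$\tau Y\simeq Y$. By Auslander--Reiten duality \cite{ARS} there is a
functional $t_Y$ on $\Ext^1_A(Y,Y)$ such that, for every $X$, the
pairings
\begin{equation}
\label{pairings}
\begin{split}
\sHom_A(X,Y)\times\Ext_A^1(Y,X)\longrightarrow F,&\quad
(f,\eta)\mapsto t_Y(f\eta),\\
\sHom_A(Y,X)\times\Ext_A^1(X,Y)\longrightarrow F,&\quad
(g,\zeta)\mapsto t_Y(\zeta g)
\end{split}
\end{equation}
are perfect.

\begin{defn}
A generic module $G$ is {\sf crossed} if there is a module $Y$ with
$\tau Y\simeq Y$ such that $\sHom_A(G_\lambda,Y)\ne0$ for infinitely
many $\lambda$.
\end{defn}

\begin{lem}
\label{uncrossed}
If $G$ is not crossed and $\tau Y\simeq Y$, then
$\sHom_A(Y,G_\lambda)$ and $\Ext_A^1(Y,G_\lambda)$ vanish for almost
all $\lambda$.
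\end{lem}
\begin{proof}
By (\ref{pairings}) these spaces are dual to
$\sHom_A(G_\lambda,\Omega^{-1}Y)$ and $\sHom_A(G_\lambda,Y)$
respectively. Now use that $\tau$ commutes with the Heller operator
$\Omega$.
\end{proof}

\section{The case of a crossed generic module}

\subsection{}
The goal of this section is the following theorem.

\begin{thm}
\label{limit}
Let $G$ be crossed and $\Phi(G)\ne0$. Then there are generic modules
$N$ of arbitrarily large endolength with $\Phi(N)\ne0$.
\end{thm}

Fix a module $Y$ as in the definition. By (\ref{pairings}) the general
dimension $e$ of $\Ext^1_A(Y,G_\lambda)$ is positive. After shrinking
$U_G$, we choose $e$ cocycles, regular in $\lambda$, whose classes form
a basis of $\Ext^1_A(Y,G_\lambda)$ for every $\lambda\in U_G$. Let
$\cP=U_G\times F^e$. We write its points as $(\lambda,\eta)$ with
$\eta\in\Ext^1_A(Y,G_\lambda)$. A point
$s=((\lambda_i,\varepsilon_i))_i$ of $\cP^n$ gives an extension
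\begin{equation}
\label{extension}
0\longrightarrow X_s\longrightarrow E_s\longrightarrow Y
\longrightarrow0,\qquad
X_s=G_{\lambda_1}\oplus\cdots\oplus G_{\lambda_n},
\end{equation}
with class $\varepsilon=(\varepsilon_i)_i$. The map $s\mapsto E_s$ is a
morphism from $\cP^n$ to a variety of modules. For general $s$ the
$\lambda_i$ are distinct.

Let $H$ be a generic module, possibly $G$. If $H\not\simeq G$, we
shrink $U_H$ so that no $H_\mu$ lies in a tube of $G$. For $\mu\in U_H$
define
\[
W^H_\mu=\sum_{(\lambda,\eta)\in\cP}\Rad(G_\lambda,H_\mu)\,\eta
\;\subset\;\Ext^1_A(Y,H_\mu).
\]

\begin{lem}
\label{span}
\begin{itemize}
\item[(1)]
For large $n$ and general $s\in\cP^n$, we have
\[
\sum_{i=1}^n\Rad(G_{\lambda_i},H_\mu)\,\varepsilon_i=W^H_\mu
\quad\text{for every $\mu\in U_H$.}
\]
\item[(2)]
$W^G_\mu\ne\Ext^1_A(Y,G_\mu)$ for almost all $\mu$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Fix $\mu$ and a functional $\ell$ on $\Ext^1_A(Y,H_\mu)$ with
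$\ell(W^H_\mu)\ne0$. By Lemma \ref{tubes}(3), the condition
$\ell(\Rad(G_\lambda,H_\mu)\eta)=0$ defines a proper closed subset of
the irreducible variety $\cP$. So the points $s$ whose $n$ components
all satisfy it form a set of codimension at least $n$. The pairs
$(\mu,\ell)$ form a constructible family whose dimension does not
depend on $n$. If $n$ exceeds this dimension, a general $s$ lies in
none of these sets.

(2) The function $\mu\mapsto\dim W^G_\mu$ is constructible. So if (2)
fails, then equality holds on a cofinite set $U$. By the argument just
given, $W^G_\mu$ is spanned by the terms with $\lambda\in U$. Hence,
for $\mu\in U$ and any $m$, the space $\Ext^1_A(Y,G_\mu)$ is spanned by
classes $r_1\cdots r_m\eta$, where the $r_i$ are radical maps between
modules $G_\lambda$. For large $m$ these products vanish by the
Harada--Sai lemma. This contradicts $e>0$.
\end{proof}

\begin{lem}
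\label{no old summands}
There is a finite subset $\Sigma_H\subset U_H$ such that, for large $n$
and general $s$, the module $E_s$ has no summand $H_\mu[j]$ with
$\mu\notin\Sigma_H$.
\end{lem}
\begin{proof}
Choose $\Sigma_H$ so that $[Y,H_\mu]$ and $\dim W^H_\mu$ are constant
outside it. From (\ref{extension}) we get
\[
[E_s,H_\mu]=[Y,H_\mu]+[X_s,H_\mu]-\dim\Hom_A(X_s,H_\mu)\,\varepsilon .
\]
Let $s$ be general and $\mu\notin\Sigma_H$. If $H\not\simeq G$, then no
$G_{\lambda_i}$ lies in a tube of $H$, by Lemma \ref{specialize}(2).

Suppose that $H_\mu$ is not one of the $G_{\lambda_i}$. Then
$[X_s,H_\mu]$ has its general value by Lemma \ref{tubes}(2), and the
last term is $\dim W^H_\mu$ by Lemma \ref{span}(1).

Suppose that $H=G$ and $\mu=\lambda_i$. Then $[X_s,H_\mu]$ exceeds its
general value by one. But now $\Hom_A(X_s,H_\mu)\varepsilon$ contains
both $W^G_\mu$ and $\varepsilon_i$, and $\varepsilon_i\notin W^G_\mu$
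by Lemma \ref{span}(2), as $s$ is general.

In both cases $[E_s,H_\mu]$ is at most its general value. The result
follows from Lemma \ref{tubes}(2).
\end{proof}

\subsection{}
Next we show that $E_s$ really varies with $s$.

\begin{lem}
\label{varies}
For large $n$, the modules $E_s$ with $s$ in any dense open subset of
$\cP^n$ fall into infinitely many isomorphism classes.
\end{lem}
\begin{proof}
Otherwise one isomorphism class occurs on a dense open subset. The
tangent space to an orbit in a variety of modules consists of
coboundaries. So at a general point $s$ the derivative of
$s\mapsto E_s$ along every tangent vector is a coboundary. We show that
in fact this holds only on a subspace of dimension at most $n+ne-1$,
whereas $\dim\cP^n=n+ne$.

Write $X=X_s$, $E=E_s$, $J=\Rad\End_A(X)$ and
$\mathcal E=\Ext^1_A(Y,X)$. Lemma \ref{span}(1) for $H=G$ gives
\begin{equation}
\label{J}
J\varepsilon=\bigoplus_iW^G_{\lambda_i}=J\mathcal E .
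\end{equation}
Let $\Sigma\subset\Ext_A^1(X,X)$ be the span of the classes of the $n$
almost split sequences (\ref{AR}) with $j=1$ and $\lambda=\lambda_i$.
Then $J\Sigma=0=\Sigma J$. By (\ref{pairings}) for $X$, the classes
$\zeta\in\Ext^1_A(X,X)$ with $J\zeta=0$ form a space of dimension at
most $n$. So this space is $\Sigma$.

Let $v$ be a tangent vector at $s$. Write the action on $E$ and its
derivative along $v$ as
\[
\rho=\begin{pmatrix}\rho_X&z\\0&\rho_Y\end{pmatrix},\qquad
\dot\rho=\begin{pmatrix}\dot\rho_X&\dot z\\0&0\end{pmatrix}.
\]
The class of $\dot\rho_X$ lies in $\Sigma$, and it is zero only if $v$
does not move the $\lambda_i$. Suppose that
$\dot\rho=\rho\Gamma-\Gamma\rho$ for a linear map
$\Gamma=\left(\begin{smallmatrix}\alpha&\gamma\\f&\beta
\end{smallmatrix}\right)$. The lower left block shows that
$f:X\to Y$ is $A$--linear. The diagonal blocks give
\begin{equation}
\label{admissible}
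\varepsilon f\in\Sigma,\qquad f\varepsilon=0 .
\end{equation}

We first bound the possible stable classes of $f$. Put
$\mathcal V=J\mathcal E+\varepsilon\End_A(Y)\subset\mathcal E$. By
(\ref{J}) and (\ref{admissible}) we have
$J\mathcal Ef=J\varepsilon f=0$. So $\mathcal Ef\subset\Sigma$, and
therefore $\mathcal EfJ=0$. The second pairing in (\ref{pairings}),
taken for $X$, shows that $fJ$ is zero in the stable category. Together
with $f\varepsilon=0$ this gives $t_Y(f\eta)=0$ for all
$\eta\in\mathcal V$. Thus the stable class of $f$ lies in a fixed space
of dimension $ne-\dim\mathcal V$.

Now suppose that $f$ factors through a projective module. This module
is also injective, so $f$ is the lower left block of an
$A$--endomorphism of $E$. Subtracting this endomorphism from $\Gamma$,
we may assume that $f=0$. Then $v$ does not move the $\lambda_i$, and
$\alpha$ and $\beta$ are $A$--linear. The upper right block shows that
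\[
v=\varepsilon\beta-\alpha\varepsilon
\in\End_A(X)\,\varepsilon+\varepsilon\End_A(Y).
\]
As $\End_A(X)/J=F^n$ and $\varepsilon\in\mathcal V$, this space has
dimension at most $\dim\mathcal V+n-1$.

Adding the two bounds gives $n+ne-1$, as claimed.
\end{proof}

\subsection{}
We now prove Theorem \ref{limit}. By Proposition \ref{Ziegler}(3),
$\Phi$ and $\cS_G$ together generate $\cC$ as a Serre subcategory. So
the forgetful functor has a finite filtration in which each factor is a
subquotient of $\Phi$ or lies in $\cS_G$. Let $\Psi\in\cS_G$ be the sum
of the factors of the second kind. Then, for every module $Z$,
\begin{equation}
\label{bound}
\Phi(Z)=0\quad\text{implies}\quad\dim Z\le\dim\Psi(Z).
\end{equation}

The function $\dim\Psi(-)$ is an integer combination of finitely many
functions $[V,-]$, and $0\le[V,E_s]-[V,X_s]\le[V,Y]$ by
(\ref{extension}). For general $s$ we have $\Psi(X_s)=0$ by Lemma
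\ref{specialize}(1). Hence there is a constant $C$, independent of $n$,
such that $\dim\Psi(E_s)\le C$ for general $s$. By (\ref{bound}),
$\Phi$ is non--zero on every summand of such an $E_s$ whose dimension
exceeds $C$.

Let $d\ge C$. Take $n$ so large that Lemma \ref{varies} holds, and that
Lemma \ref{no old summands} holds for the finitely many generic modules
$H$ of endolength at most $d$. By Lemma \ref{varies}, infinitely many
indecomposable modules occur as summands of the general $E_s$. Their
dimensions are bounded. By Theorem \ref{CB}(2), there are a generic
module $N$ and an integer $j$ such that $N_\mu[j]$ occurs for
infinitely many $\mu$. By Lemma \ref{no old summands}, the endolength
of $N$ exceeds $d$. So $\dim N_\mu[j]>C$, and $\Phi(N_\mu[j])\ne0$ for
infinitely many $\mu$. Lemma \ref{specialize}(1) gives $\Phi(N)\ne0$.
\qed

\section{The case of generic modules close to a given one}

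\subsection{}
In this section $G$ is an arbitrary generic module, and we prove the
following.

\begin{thm}
\label{near}
There is a functor $\Phi\in\cC$ with $\Phi(G)\ne0$ such that every
generic module $N\not\simeq G$ with $\Phi(N)\ne0$ is crossed.
\end{thm}

View $U_G$ as a subset of $\mathbb P^1$. We call its points {\sf good}
and the finitely many other points {\sf bad}. Extend $M_G$ to a vector
bundle $\mathcal M$ on $\mathbb P^1$ with an action of $A$, by choosing
an $A$--stable lattice in $G$ at each bad point. Choose a good point,
call it $\infty$, and from now on let $x$ be a coordinate with its pole
there. Put
\[
R=F[x],\qquad L=H^0(\mathbb P^1\setminus\{\infty\},\mathcal M).
\]
Thus $L$ is an $(A,R)$--bimodule, free of finite rank over $R$, and
$L\otimes_RF(x)=G$. For a module $X$, let
\[
\Theta(X)=\text{the $R$--torsion submodule of $DX\otimes_AL$}.
\]
If $X$ is projective, then $DX$ is projective and $\Theta(X)=0$. So
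$\Theta$ is a contravariant functor on the stable category. We write
$\Theta_\lambda$ for its $(x-\lambda)$--primary part. At good points,
$\Theta_\lambda$ is described by Lemma \ref{tubes}(1).

\subsection{}
Fix a bad point $\lambda$ and put $t=x-\lambda$.

\begin{lem}
\label{cyclic}
There is a constant $c$ such that, for every $a\ge1$, the module
$t^c\,\Theta_\lambda(L/t^aL)$ is contained in a cyclic $R$--module of
length at most $a$.
\end{lem}
\begin{proof}
Let $B=\Hom_R(L,R)\otimes_AL$. This is a finitely generated module over
$S=F[x,y]$, where $y$ acts on the first factor and $x$ on the second.
For any $\mu\in F$ we have
\[
D(L/(x-\mu)^aL)\otimes_AL\simeq B/(y-\mu)^aB .
\]

Let $B_0$ be the $S$--torsion submodule of $B$. For good $\mu$, the
module $B_0/(y-\mu)B_0$ embeds in $B/(y-\mu)B=DG_\mu\otimes_AL$. By
Lemma \ref{tubes}(1), the torsion of the latter at good points is
$R/(x-\mu)$. Suppose that the support of $B_0$ contains an irreducible
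curve that is not a line parallel to an axis. Intersecting it with a
general line $y=\mu$, we see that it is the diagonal, and that $B_0$
has length one at its generic point. Hence there is a submodule
$B'\subset B$, zero or isomorphic to $S/(x-y)$, such that the torsion
submodule $T$ of $B''=B/B'$ is killed by $q(x)q(y)$ for some polynomial
$q\ne0$.

Put $u=y-\lambda$. The image of $B'$ in $B/u^aB$ is a quotient of
$R/t^a$. So it suffices to show that the $t$--power torsion of
$B''/u^aB''$ is killed by a power of $t$ independent of $a$. Let
$T'\subset T$ be the $u$--power torsion. As $u$ is injective on $T/T'$
and on $B''/T$, the module $B''/u^aB''$ has a filtration whose factors
are the reductions modulo $u^a$ of $T'$, $T/T'$ and $B''/T$. We bound
each of them.

The reduction of $T'$ is independent of $a$ for large $a$, and it is
finitely generated over $R$. The reduction of $T/T'$ is killed by
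$q(x)$. Finally, $B''/T$ embeds in its double $S$--dual, which is
projective, with a cokernel $T''$ of finite length. So the
$R$--torsion in the reduction of $B''/T$ embeds in $T''$.
\end{proof}

\begin{lem}
\label{linking}
There is a constant $j$ with the following property. If $X$ and $X'$
are modules with $t^j\Theta_\lambda(X)\ne0$ and
$t^j\Theta_\lambda(X')\ne0$, then $\sHom_A(X,X')\ne0$.
\end{lem}
\begin{proof}
Choose a presentation $P_1\otimes R\to P_0\otimes R\to L\to0$ over
$A\otimes R$, with $P_0$ and $P_1$ projective. Applying the Nakayama
functor $DA\otimes_A-$, we get an exact sequence
\[
0\longrightarrow L'\longrightarrow I_1\longrightarrow I_0
\longrightarrow DA\otimes_AL\longrightarrow0 .
\]
Its terms are free over $R$, because $DA$ is projective. So it stays
exact after tensoring with a finite dimensional $R$--module $V$, and
$L'\otimes V$ is the sum of $\tau(L\otimes V)$ and a projective module.

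In particular, there is a projective module $P$ such that $L'$ and
$L\oplus(P\otimes R)$ have isomorphic fibres at infinitely many points.
At almost every point, each homomorphism between the fibres lifts to a
bimodule map. So the two bimodules become isomorphic over $F(x)$.
Clearing denominators, we obtain bimodule maps $\alpha:L\to L'$ and
$\beta:L'\to L$, and $0\ne b\in R$, such that $\alpha\beta-b$ factors
through $P\otimes R$. Take $c$ as in Lemma \ref{cyclic}, and so large
that $t^{c+1}$ does not divide $b$. We show that $j=3c$ works.

Let $t^a$ be the exponent of $\Theta_\lambda(X')$, so that $a>3c$, and
let $\omega'\in\Theta_\lambda(X')$ have order $t^a$. Put $V=R/t^a$.
Choose an $F$--linear functional on $DX'\otimes_AL$ that kills
$t^a(DX'\otimes_AL)$ but not $t^{a-1}\omega'$. It corresponds to a map
$g:L\otimes V\to X'$, and it factors through $Dg\otimes L$. Therefore
\[
\omega_1=\Theta(g)\,\omega'\in\Theta_\lambda(L\otimes V)
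\]
has order $t^a$.

For any module $Z$, the map $\Hom_A(Z,I_1)\to\Hom_A(Z,I_0)$ of free
$R$--modules has cokernel $DZ\otimes_AL$. The kernel of its reduction
modulo $t^a$ is $\Hom_A(Z,L'\otimes V)$. So there is a connecting
homomorphism
\[
\delta:\Hom_A(Z,L'\otimes V)\longrightarrow\Theta_\lambda(Z)
\]
whose image is the submodule killed by $t^a$. It is $R$--linear and
natural in $Z$. By naturality it kills the maps that factor through a
projective module.

Choose $\omega\in\Theta_\lambda(X)$ of order $t^{3c+1}$, and write
$\omega=\delta(h)$ with $h:X\to L'\otimes V$. Let $\alpha_V$ and
$\beta_V$ be the reductions of $\alpha$ and $\beta$ modulo $t^a$, and
put $\omega_2=\delta(\alpha_V)\in\Theta_\lambda(L\otimes V)$. Then
\[
\Theta(\beta_Vh)\,\omega_2=\delta(\alpha_V\beta_Vh)=b\,\omega .
\]
By Lemma \ref{cyclic}, $t^c\omega_1$ and $t^c\omega_2$ lie in a cyclic
module of length at most $a$. As $t^c\omega_1$ has order $t^{a-c}$, it
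follows that $t^{2c}\omega_2\in R\,\omega_1$. Applying
$\Theta(\beta_Vh)$ gives
\[
0\ne t^{2c}b\,\omega\in R\;\Theta(g\beta_Vh)\,\omega' .
\]
Hence $g\beta_Vh:X\to X'$ is non--zero in the stable category.
\end{proof}

\subsection{}
We now prove Theorem \ref{near}. Choose $j$ so that Lemma
\ref{linking} holds at every bad point, and let
$p=\prod_{\lambda\ \mathrm{bad}}(x-\lambda)^j$. The finite dimensional
submodules
\[
Z_n=H^0(\mathbb P^1,\mathcal M(n\infty))\subset L\subset G
\]
have union $L$. For large $n$ we have $Z_{n+1}/Z_n\simeq G_\infty$.

We claim that, for large $n$, the inclusion $Z_n\to G$ does not extend
to the injective envelope of $Z_n$. Suppose that it extends for every
$n$, and embed $G$ in an injective module $I$. Every finite dimensional
submodule of $G$ is carried into some $Z_n$ by a non--zero element of
$R$, and such an element acts on $G$ as an automorphism. So every
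finite dimensional submodule of $G$ is fixed pointwise by some map
$I\to G$. Thus $G$ is pure in $I$. As $G$ is pure--injective, it is
injective, which is impossible for a generic module. This proves the
claim.

Fix such a large $n$ and put $n'=n+\deg p$. Multiplication by $p$ maps
$Z_n$ into $Z_{n'}$. Define $\Phi\in\cC$ to be the image of the induced
map
\[
\sHom_A(Z_{n'},-)\longrightarrow\sHom_A(Z_n,-).
\]
As $p$ is invertible on $G$, the claim shows that $\Phi(G)\ne0$.

Let $N\not\simeq G$ be a generic module that is not crossed. We must
show that $\Phi(N)=0$. Fix a good point $\mu\ne\infty$. For almost all
$\nu$, the module $X=N_\nu$ has the following properties.
\begin{itemize}
\item[(a)]
$\Ext^1_A(G_\infty,X)=0$ and $\sHom_A(G_\mu,X)=0$.
\item[(b)]
$\Theta_\lambda(X)=0$ for every good $\lambda\ne\infty$.
\item[(c)]
$(x-\lambda)^j\Theta_\lambda(X)=0$ for every bad $\lambda$.
\end{itemize}
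Indeed, (a) is Lemma \ref{uncrossed} for $N$, and (b) follows from
Lemmas \ref{specialize}(2) and \ref{tubes}(1). If (c) failed for
infinitely many $\nu$, it would do so at one bad point $\lambda$. Take
one of these modules $N_\nu$ as $Y$. Then Lemma \ref{linking} would
show that $N$ is crossed.

Let $P\to X$ be a projective cover, and let $K$ be the kernel of
\[
DX\otimes_AL\longrightarrow DP\otimes_AL .
\]
By (a), this map is injective modulo $x-\mu$. Its target is torsion
free, so $K=(x-\mu)K$ and $K$ is a torsion module. By (b) and (c), we
have $pK=0$. Now $DK$ is the cokernel of $\Hom_A(L,P)\to\Hom_A(L,X)$.
Hence $g\circ p$ factors through $P$ for every $g:L\to X$. By (a)
again, every map $Z_{n'}\to X$ extends step by step to $L$. Therefore
$\Phi(X)=0$.

This holds for almost all $\nu$, so $\Phi(N)=0$ by Lemma
\ref{specialize}(1).
\qed

\section{The general case}

\subsection{}
The results of sections 3 and 4 fit together as follows.

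\begin{prop}
\label{perfect}
Let $A$ be tame and self--injective, and suppose that $A$ has a crossed
generic module. Then $A$ is not domestic and $\KG(A)$ is undefined.
\end{prop}
\begin{proof}
By Theorem \ref{limit}, there are infinitely many generic modules. So
$A$ is not domestic.

Let $\mathcal X\subset\Zg$ be the set of crossed generic modules. Take
$G\in\mathcal X$ and a neighbourhood of $G$. We may shrink it to a
basic open set inside the set $(\Phi)$ of Theorem \ref{near}. By
Theorem \ref{limit} it contains a generic module $N\not\simeq G$, and
$N\in\mathcal X$ by Theorem \ref{near}. So $\mathcal X$ has no isolated
point, and neither has its closure. Now apply Lemma \ref{closed sets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Replace $Y$ by the sum of the modules in its $\tau$--orbit, so that
$\tau Y\simeq Y$. By Theorem \ref{CB}(2), there are $G$ and $j$ such
that $\sHom_A(G_\lambda[j],Y)\ne0$ for infinitely many $\lambda$. The
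functor $\sHom_A(-,Y)$ is half exact, so $\sHom_A(G_\lambda,Y)\ne0$ for
these $\lambda$. Thus $G$ is crossed, and Proposition \ref{perfect}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $A$ is wild, then $\KG(A)$ is undefined by \cite[section 2]{GP}. So
let $A$ be tame and not domestic, and suppose that $\KG(A)$ is defined.

Consider the points of $\Zg$ every neighbourhood of which contains
infinitely many generic modules. They form a closed set. It is
non--empty, by Theorem \ref{CB}(3) and the compactness of $\Zg$. By
Lemma \ref{closed sets} it contains an endofinite point $G$. This point
is not isolated, so it is generic by Proposition \ref{Ziegler}(2). The
neighbourhood of $G$ given by Theorem \ref{near} contains another
generic module, which is therefore crossed. This contradicts
Proposition \ref{perfect}.
\end{proof}

\subsection{}
We end with two consequences. Over a countable ring whose
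Krull--Gabriel dimension is undefined, there are $2^{\aleph_0}$
indecomposable pure--injective modules \cite[section 8]{Z}. Hence
Theorem \ref{main} gives the following.

\begin{cor}
Let $F$ be countable and let $A$ be self--injective. If $A$ has only
countably many indecomposable pure--injective modules up to
isomorphism, then $A$ is domestic.
\end{cor}

The second consequence contains the case of the periodic weighted
surface algebras treated in \cite{EJP}.

\begin{cor}
Let $A$ be self--injective, and suppose that every non--projective
simple module is $\tau$--periodic. Then either $A$ is finite, or $A$ is
not domestic and $\KG(A)$ is undefined.
\end{cor}
\begin{proof}
By \cite{GP} we may assume that $A$ is tame. Then it has a generic
module $G$. Some simple module $Y$ is a quotient of infinitely many
$G_\lambda$. As $G_\lambda$ is indecomposable and not projective, $Y$
is not projective and the quotient map is non--zero in the stable
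category. Now apply Theorem \ref{test}.
\end{proof}

\end{document}
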